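\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Iterated multiple points: the quotient formula]{Iterated multiple points: a short proof of the quotient formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nu\~no-Ballesteros and Pe\~nafort Sanchis expressed Kleiman's multiple point spaces of a map between complex manifolds as ideal quotients in a tower of blowups. We prove their theorem in a few lines, from the flatness of the exceptional divisor over the centre of the blowup. The same argument allows the target to be any complex space and the source to be any closed subspace of a manifold.
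\end{abstract}

\maketitle

\section*{Introduction}

The $r$-th multiple point space of a map $f\colon X\to Y$ records the $r$-tuples of points, distinct or infinitely near, which share their image. Such spaces are used to count multisingularities \cite{Kleiman,Ohmoto} and to study the stability and finite determinacy of map-germs \cite{MararMond}. They can be constructed from Hilbert schemes \cite{KleimanII}, from Fitting ideals \cite{MondPellikaan} or by Kleiman's method of iteration \cite{Kleiman}, which is the one that concerns us.

The iteration starts from $K_0=Y$ and $K_1=X$. Each new space is the residual space of a diagonal,
\[K_r=\Res_{\Delta K_{r-1}}(K_{r-1}\times_{K_{r-2}}K_{r-1}).\]
For the constant map on a manifold $X$, this produces manifolds $B_r$, and the structure maps $b\colon B_r\to B_{r-1}\times_{B_{r-2}}B_{r-1}$ are the blowups of the diagonals. For any other map defined on $X$, the space $K_r$ sits inside $B_r$. The main theorem of Nu\~no-Ballesteros and Pe\~nafort Sanchis \cite[Section 4]{NP} determines its ideal: for a map between manifolds, of any corank, and for all $r\geq 2$,
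\[K_r=b^{-1}(K_{r-1}\times_{K_{r-2}}K_{r-1}):E,\]
where $E$ is the exceptional divisor and the colon denotes the quotient of the defining ideals. Their equations for $K_r$ by generalised divided differences are deduced from this formula.

The case $r=2$ is classical; see \cite{Ronga} and \cite[Section 9.3]{Fulton}, and see \cite{BOPT} for a recent use of $K_2$. It is an instance of the equality $\Res_WZ=b^{-1}(Z):E$, which holds for nested subspaces $W\subseteq Z\subseteq P$ when $W$ is regularly embedded in $P$ and $b$ is the blowup of $P$ along $W$. This goes back to Micali \cite{Micali} and Kleiman \cite[Proposition 2.3.1]{Kleiman}; related constructions for nested subschemes are studied in \cite{Aluffi}. For $r\geq 3$ that result does not apply directly, because $K_{r-1}\times_{K_{r-2}}K_{r-1}$ need not contain the centre $\Delta B_{r-1}$.

The only proof for $r\geq 3$ that we know of is the one in \cite{NP}. It makes the multiple point spaces into functors on a category of arrows and shows that they preserve fibered products. This yields a restriction property for $K_r$, and a separate induction yields the same property for the ideal quotient. A graph embedding then reduces the formula to the case of submersions, which is settled by comparing two different blowups.

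None of these steps is needed. We show in Proposition \ref{propQuotient} that, for a submanifold $W$ of a manifold $P$, the equality
\[\Res_{W\cap Z}Z=b^{-1}(Z):E\]
holds for \emph{every} closed subspace $Z\subseteq P$. The reason is as follows. Let $I$ and $J$ be the ideals of $W$ and $Z$, and let $R$ be a local ring of the blowup. After multiplication by the equation of $E$, the ideals of the two sides become $(I\cap J)R$ and $IR\cap JR$. These would agree if $b$ were flat. In general it is not, but it suffices that $E\to W$ be flat, and $E\to W$ is a projective bundle. This observation is what we add to the classical computation. As nothing is asked of $Z$, the formula extends at no cost to singular sources and targets (Theorem \ref{thmMain}).

Sections \ref{secPrelim} and \ref{secKr} recall from \cite{Kleiman,NP} the constructions needed to state the formula, and Section \ref{secFormula} proves it. No result of those papers is assumed. Two textbook facts about power series are proved in Appendix \ref{appProofs}.

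\section{Preliminaries}\label{secPrelim}

\subsection*{Terminology}
Complex spaces are Hausdorff and may be non-reduced. Subspaces, submanifolds and embeddings are closed. Intersections and preimages are defined by sums and extensions of ideals, and $V(J):V(I)$ means $V(J:I)$. All ideal sheaves are coherent, so $J:I$ can be computed on stalks. The one-point manifold is denoted by $*$.

The following facts are standard; see Appendix \ref{appProofs}.

\begin{lem}\label{lemStandard}\leavevmode
\begin{enumerate}
\item If $v_1,\dots,v_n$ are part of a coordinate system on a manifold, then their sheaf of relations is generated by the relations $v_ie_j-v_je_i$, where $e_1,\dots,e_n$ is the standard basis of $\cO^n$.
\item For any two finite sets of variables $x$ and $a$, the ring $\C\{x,a\}$ is flat over $\C\{x\}$.
\end{enumerate}
\end{lem}

\subsection*{Residual spaces}

\begin{definition}
Let $W=V(I)$ be a subspace of a complex space $P$, and let $S(I)$ be the symmetric algebra of the $\cO_P$-module $I$. The \emph{residual space} is $\Res_WP=\Proj_PS(I)$. Its structure map $b\colon\Res_WP\to P$ is an isomorphism over $P\setminus W$.
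\end{definition}

\begin{lem}\label{lemEmbedding}
For any subspace $Z=V(J)$ of $P$, the space $\Res_{W\cap Z}Z$ is canonically embedded in $\Res_WP$, over $Z\hookrightarrow P$. It is cut out by the elements of $I\cap J$, regarded as forms of degree one in $S(I)$.
\end{lem}
\begin{proof}
The ideal of $W\cap Z$ in $Z$ is $(I+J)/J\cong I/(I\cap J)$. Its symmetric algebra over $\cO_Z$ is the quotient of $S(I)$ by the ideal generated by $J$ in degree zero and $I\cap J$ in degree one. As $JI\subseteq I\cap J$, the generators of degree zero add nothing in positive degrees, so they do not affect $\Proj$.
\end{proof}

Now let $P$ be a manifold and $W$ a submanifold, given in local coordinates $(x,v)$ by $v_1=\dots=v_n=0$. By Lemma \ref{lemStandard}(1), locally
\[S(I)=\cO_P[u_1,\dots,u_n]/(v_iu_j-v_ju_i),\]
where $u_i$ is $v_i$ placed in degree one. These are the usual equations of the blowup, so $\Res_WP=\Bl_WP$. We write $E=b^{-1}(W)$. On the chart $u_1\neq 0$, the functions $x$, $\lambda=v_1$ and $a_i=u_i/u_1$ ($i\geq 2$) are coordinates, and
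\begin{equation}\label{eqChart}
b(x,\lambda,a)=(x,\lambda,\lambda a_2,\dots,\lambda a_n),\qquad E=V(\lambda).
\end{equation}
After reordering the $v_i$, any given point of $E$ lies in such a chart.

\section{The spaces $K_r$ and $B_r$}\label{secKr}

\begin{definition}
Write a holomorphic map $f\colon X\to Y$ as $K_1\to K_0$. For $r\geq 2$, its \emph{$r$-th multiple point space} is
\[K_r=\Res_{\Delta K_{r-1}}Z_r,\quad\text{where}\quad Z_r=K_{r-1}\times_{K_{r-2}}K_{r-1}.\]
It maps to $K_{r-1}$ through the first projection of $Z_r$.
\end{definition}

From now on, $X$ is a subspace of a complex manifold $M$. The setting of \cite{NP} is $X=M$.

\begin{definition}
The \emph{universal spaces} $B_r$ are the multiple point spaces of $M\to *$. Thus $B_0=*$, $B_1=M$ and
\[B_r=\Res_{\Delta B_{r-1}}P_r,\quad\text{where}\quad P_r=B_{r-1}\times_{B_{r-2}}B_{r-1}.\]
\end{definition}

\begin{prop}\label{propBr}
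For all $r\geq 2$, the map $b\colon B_r\to P_r$ is the blowup of a manifold along the submanifold $\Delta B_{r-1}$, and $B_r\to B_{r-1}$ is a submersion.
\end{prop}
\begin{proof}
By induction, starting from $M\to *$, the map $B_{r-1}\to B_{r-2}$ is a submersion between manifolds, locally of the form $(t,y)\mapsto t$. Hence $P_r$ is a manifold and $P_r\to B_{r-1}$ is a submersion. Near a point of the diagonal, $P_r$ has coordinates $x=(t,y)$ and $v=y'-y$, in which $\Delta B_{r-1}=V(v)$. This gives the first claim. The map $B_r\to B_{r-1}$ is submersive off $E$, where $b$ is a local isomorphism, and in the charts \eqref{eqChart} it reads $(x,\lambda,a)\mapsto x$.
\end{proof}

The canonical embeddings $K_r\hookrightarrow B_r$ are defined recursively. Suppose given a commutative square
\[
\begin{tikzcd}
K_{r-1}\arrow[r]\arrow[d,hookrightarrow]&K_{r-2}\arrow[d]\\
B_{r-1}\arrow[r]&B_{r-2}
\end{tikzcd}
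\]
whose vertical arrows, for $r=2$, are $X\hookrightarrow M$ and $Y\to *$. Then $Z_r$ is a subspace of $B_{r-1}\times B_{r-1}$ contained in $P_r$. Since
\[\Delta K_{r-1}\subseteq \Delta B_{r-1}\cap Z_r\subseteq \Delta B_{r-1}\cap(K_{r-1}\times K_{r-1})=\Delta K_{r-1},\]
the definition of $K_r$ can be written as
\begin{equation}\label{eqKr}
K_r=\Res_{\Delta B_{r-1}\cap Z_r}Z_r.
\end{equation}
Lemma \ref{lemEmbedding} embeds this space in $B_r$. The embedding lies over $Z_r\hookrightarrow P_r$, so it commutes with the first projections and provides the next square.

\section{The quotient formula}\label{secFormula}

Flat extensions preserve finite intersections of ideals \cite[Theorem 7.4]{Matsumura}. We need a variant in which flatness is assumed only modulo one of the ideals.

\begin{lem}\label{lemFlat}
Let $A\to R$ be a homomorphism of commutative rings and let $I,J$ be ideals of $A$. If $R/IR$ is flat over $A/I$, then
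\[(I\cap J)R=IR\cap JR.\]
\end{lem}
\begin{proof}
The injection of $A/I$-modules $J/(I\cap J)\to A/I$ remains injective after tensoring with $R/IR$. The resulting map factors as
\[\frac{J}{I\cap J}\otimes_{A/I}\frac{R}{IR}\longrightarrow\frac{JR}{(I\cap J)R}\longrightarrow\frac{R}{IR}.\]
The first arrow is multiplication, which is well defined because $IJ\subseteq I\cap J$, and it is surjective. Therefore the second arrow is injective. Its kernel is $(IR\cap JR)/(I\cap J)R$.
\end{proof}

\begin{prop}\label{propQuotient}
Let $b\colon\Bl_WP\to P$ be the blowup of a manifold along a submanifold, with exceptional divisor $E$. For every subspace $Z\subseteq P$,
\[\Res_{W\cap Z}Z=b^{-1}(Z):E\]
as subspaces of $\Bl_WP$.
\end{prop}
\begin{proof}
Off $E$, both sides are $b^{-1}(Z)$. Take a point $z\in E$, in a chart \eqref{eqChart}. Let $A$ and $R$ be the local rings of $P$ at $b(z)$ and of $\Bl_WP$ at $z$. Let $I,J\subseteq A$ be the ideals of $W$ and $Z$, so that $IR=\lambda R$, and let $Q\subseteq R$ be the ideal of $\Res_{W\cap Z}Z$. We must show that $Q=JR:\lambda$.

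An element $g=\sum g_iv_i$ of $I$, regarded as a form of degree one, is $\sum g_iu_i$. Dividing this form by $u_1$ gives the function $(g\circ b)/\lambda$. By Lemma \ref{lemEmbedding}, these functions generate $Q$ as $g$ runs over $I\cap J$. In other words, $\lambda Q=(I\cap J)R$.

By \eqref{eqChart}, the map $E\to W$ is the projection $(x,a)\mapsto x$. So $R/IR$ is flat over $A/I$ by Lemma \ref{lemStandard}(2), and Lemma \ref{lemFlat} gives
\[\lambda Q=(I\cap J)R=\lambda R\cap JR=\lambda\,(JR:\lambda).\]
Since $\lambda$ is not a zero divisor in $R$, it can be cancelled.
\end{proof}

\begin{thm}\label{thmMain}
Let $X$ be a subspace of a complex manifold $M$, and let $f\colon X\to Y$ be a holomorphic map to any complex space. For all $r\geq 2$, the equality
\[K_r=b^{-1}(K_{r-1}\times_{K_{r-2}}K_{r-1}):E\]
holds in the universal space $B_r$ of $M$. In particular, with $M=X$, it holds for every map between complex manifolds.
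\end{thm}
\begin{proof}
By Proposition \ref{propBr}, we may apply Proposition \ref{propQuotient} to $P=P_r$, $W=\Delta B_{r-1}$ and $Z=Z_r$. By \eqref{eqKr}, its left-hand side is $K_r$ with its canonical embedding.
\end{proof}

\begin{rem}
If $W\subseteq Z$, then $J\subseteq I$, both sides of the equality in Lemma \ref{lemFlat} are $JR$, and the proof of Proposition \ref{propQuotient} reduces to the classical computation mentioned in the Introduction. In Theorem \ref{thmMain}, this is the situation exactly when $K_{r-1}=B_{r-1}$. That is why flatness plays no role for the double points of a map defined on a manifold.
\end{rem}

\begin{ex}
The smoothness of $M$ cannot be dropped. Let $f$ be the constant map on $X=V(x^2)\subseteq\C$. In $\cO_{X\times X}=\C[x,y]/(x^2,y^2)$, the ideal of the diagonal is generated by $x-y$, whose annihilator is $(x+y)$. Hence $K_2=V(x^2,x+y)$ has length two. With $M=\C$ we have $B_2=\C^2$, and Theorem \ref{thmMain} says that
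\[(x^2,y^2):(x-y)=(x^2,x+y).\]
If $X$ itself were used in place of $M$, then $B_2$ would be $K_2$, with ring $\C[x]/(x^2)$, and the preimage of the diagonal would be $V(x)$. The quotient would be $0:(x)=(x)$, which defines a reduced point.
\end{ex}

\appendix

\section{Two standard proofs}\label{appProofs}

\begin{proof}[Proof of Lemma \ref{lemStandard}(1)]
We use induction on $n$, the case $n=0$ being trivial. Let $\sum c_iv_i=0$ be a relation between germs at some point. Multiplication by $v_n$ is injective modulo $v_1,\dots,v_{n-1}$, so $c_n=\sum_{i<n}d_iv_i$ for some germs $d_i$. Subtracting $\sum_{i<n}d_i(v_ie_n-v_ne_i)$ from $(c_1,\dots,c_n)$ leaves a relation among $v_1,\dots,v_{n-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemStandard}(2)]
Write $D=\C\{x,a\}$, with maximal ideal $\mathfrak m$. Given $g_1,\dots,g_k\in\C\{x\}$, let $N\subseteq D^k$ be the $D$-submodule generated by their relations with coefficients in $\C\{x\}$. By the equational criterion for flatness \cite[Theorem 7.6]{Matsumura}, it suffices to show that every relation $c\in D^k$ among the $g_i$ belongs to $N$. Expand $c=\sum_\alpha c_\alpha(x)a^\alpha$. The $g_i$ do not involve $a$, so each $c_\alpha$ is a relation among them. Hence $c\in N+\mathfrak m^dD^k$ for all $d$. Krull's intersection theorem \cite[Theorem 8.10]{Matsumura} gives $\bigcap_d\mathfrak m^d(D^k/N)=0$, and so $c\in N$.
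\end{proof}

\end{document}
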